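\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}

\newcommand{\m}[1]{\mathbf{#1}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Qf}{\Q_{\mathrm{RFSI}}}
\newcommand{\Qs}{\Q_{\mathrm{RSI}}}
\newcommand{\Vf}{\V_{\mathrm{FSI}}}
\newcommand{\Conq}{\operatorname{Con}_{\Q}}
\newcommand{\Cg}{\operatorname{Cg}}
\newcommand{\AP}{\textsf{AP}}
\newcommand{\OAP}{\textsf{1AP}}
\newcommand{\TIP}{\textsf{TIP}}
\newcommand{\CEP}{\textsf{CEP}}
\newcommand{\QCEP}{$\Q$-\textsf{CEP}}

\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Remark}[Theorem]{Remark}
\setlist[enumerate]{itemsep=0cm,topsep=0.15cm}

\title{Transfer theorems for products of two finitely subdirectly irreducible algebras}
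\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fussner and Metcalfe reduced the amalgamation property of a quasivariety $\Q$ to a property of its class $\Qf$ of relatively finitely subdirectly irreducible members under two hypotheses: $\Q$ has the $\Q$-congruence extension property (\QCEP), and $\Qf$ is closed under subalgebras. We show that for a relatively congruence-distributive quasivariety of countable signature, either hypothesis alone suffices once $\Qf$ is replaced by the class $\Q_2$ of subalgebras of products of two of its members. Such a quasivariety has transferable injections if and only if $\Q_2$ does, with neither hypothesis. For a relatively congruence-modular quasivariety of any signature, we prove that the \QCEP{} transfers from the squares of members of $\Qf$, and that it follows from the amalgamation property when $\Qf$ is closed under subalgebras. Finally, we show that the two hypotheses cannot both be dropped for the amalgamation property, even if arbitrary finite products are allowed.
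\end{abstract}

\section{Introduction}

A transfer theorem allows a property of a class of algebras to be checked on a small subclass. This paper concerns the transfer theorems of Fussner and Metcalfe~\cite{FM} for congruence extension, amalgamation, and transferable injections, and determines to what extent their hypotheses can be removed.

We begin with terminology, referring to~\cite{BS,Gor} for background. Let $\Q$ be a quasivariety and $\m A\in\Q$. The congruences $\theta$ with $\m A/\theta\in\Q$ are the \emph{$\Q$-congruences} of $\m A$. They form an algebraic lattice $\Conq\m A$ with bounds $\Delta$ and $\nabla$. Joins and generated congruences $\Cg_{\m A}(R)$ are always taken in this lattice. If all these lattices are distributive (modular), $\Q$ is \emph{relatively congruence-distributive} (\emph{relatively congruence-modular}). The classes $\Qf$ and $\Qs$ consist of those $\m A\in\Q$ for which $\Delta$ is meet-irreducible, respectively completely meet-irreducible, in $\Conq\m A$. Trivial algebras belong to $\Qf$. For a variety $\V$ we write $\Vf$. We also define
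\[
\Q_2:=\{\m A\mid \m A\text{ embeds into }\m B\times\m C\text{ for some }\m B,\m C\in\Qf\}.
\]

An algebra $\m B\in\Q$ has the \emph{$\Q$-congruence extension property} (\QCEP, or \CEP{} for varieties) if each $\Q$-congruence of a subalgebra of $\m B$ is the restriction of a $\Q$-congruence of $\m B$. A class has this property if its members do. An \emph{injective span} in a class $\K$ consists of an embedding $\varphi_B\colon\m A\to\m B$ and a homomorphism $\varphi_C\colon\m A\to\m C$ between members of $\K$. It is \emph{doubly injective} if $\varphi_C$ is an embedding too. The class $\K$ has the \emph{transferable injections property} (\TIP) if every injective span in $\K$ can be completed by a homomorphism $\psi_B\colon\m B\to\m D$ and an embedding $\psi_C\colon\m C\to\m D$ with $\m D\in\K$ and $\psi_B\varphi_B=\psi_C\varphi_C$. Asking this only of doubly injective spans gives the \emph{one-sided amalgamation property} (\OAP). A completion in which $\psi_B$ is also an embedding is an \emph{amalgam}, and $\K$ has the \emph{amalgamation property} (\AP) if its doubly injective spans have amalgams in $\K$.

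Extending results of~\cite{GL,Dav,MMT}, Fussner and Metcalfe proved the following~\cite[Theorems~2.3, 3.3, 4.3]{FM}.
\begin{enumerate}[label=(F\arabic*)]
\item If $\Q$ is relatively congruence-distributive, it has the \QCEP{} if and only if $\Qf$ does.
\item If $\Q$ has the \QCEP{} and $\Qf$ is closed under subalgebras, then $\Q$ has the \AP{} if and only if $\Qf$ has the \OAP.
\item If $\Q$ is relatively congruence-distributive and $\Qf$ is closed under subalgebras, then $\Q$ has the \TIP{} if and only if $\Qf$ does.
\end{enumerate}
The later version of (F2) for essential spans, due to Fussner and Santschi, retains both hypotheses (see~\cite[Section~3]{FS}). Results that avoid them have relied on size restrictions. Residual smallness and the \AP{} together imply the \CEP{} for congruence-distributive varieties, by Bergman and McKenzie~\cite{BM}, and for congruence-modular varieties, by Kearnes~\cite{Kea89}. For finitely generated varieties of these two kinds, Koll\'ar~\cite{Kol} and Kearnes~\cite{Kea91} gave finite criteria for having enough injectives, that is, for the \TIP{} together with residual smallness. The idea of testing injectivity on small products of subdirectly irreducible algebras comes from this line of work.

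In Section~\ref{s:cep}, we show that a relatively congruence-modular quasivariety $\Q$ has the \QCEP{} if and only if $\m B^2$ has it for every $\m B\in\Qf$ (Theorem~\ref{t:cep}). The use of squares and of the commutator here goes back to Kiss~\cite{Kiss}. His transfer theorem concerns congruence-modular varieties and, as noted in~\cite{FM}, does not imply (F1).

In Section~\ref{s:ap}, we remove the first hypothesis of (F2). Call a well-ordered sequence of non-trivial $\Q$-congruences \emph{independent} if each term meets the join of its predecessors in $\Delta$. Say that $\Q$ has \emph{bounded width} if some cardinal bounds the lengths of independent sequences on subalgebras of members of $\Qs$. This holds if $\Qf$ is closed under subalgebras, and also if $\Q$ is residually small. We prove that the \AP{} implies the \QCEP{} for every relatively congruence-modular quasivariety of bounded width (Theorem~\ref{t:width}), which generalizes the theorem of~\cite{Kea89}. This gives a transfer theorem for the \AP{} that does not assume the \QCEP{} (Theorem~\ref{t:ap}). It applies, for instance, to every variety of semilinear residuated lattices.

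In Section~\ref{s:tip}, we remove the second hypothesis. A relatively congruence-distributive quasivariety $\Q$ of countable signature has the \TIP{} if and only if $\Q_2$ does (Theorem~\ref{t:tip}). Consequently, if such a $\Q$ satisfies \emph{either} hypothesis of (F2), it has the \AP{} if and only if $\Q_2$ has the \OAP{} (Corollary~\ref{c:main}). In neither case can $\Q_2$ be replaced by $\Qf$ (Remarks~\ref{r:ap} and~\ref{r:two}).

It is then natural to ask whether this equivalence holds with neither hypothesis. In Section~\ref{s:case}, we show that it does not, and that more factors do not help. We construct a congruence-distributive variety $\V$ of countable signature that lacks the \AP, although all doubly injective spans of subalgebras of finite products of members of $\Vf$ have amalgams in $\V$ (Theorem~\ref{t:counter}).

\section{The Congruence Extension Property}\label{s:cep}

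Our first lemma records two uses of Zorn's Lemma from~\cite[Section~2]{FM}.

\begin{Lemma}\label{l:zorn}
Let $\Q$ be any quasivariety and let $\m A\le\m B\in\Q$.
\begin{enumerate}[label=(\alph*)]
\item If $\m A$ belongs to $\Qf$ (to $\Qs$), then some homomorphism from $\m B$ onto a member of $\Qf$ (of $\Qs$) is injective on $A$.
\item Let $\theta\in\Conq\m A$ and $(a,b)\in A^2\setminus\theta$. If $\{\alpha\in\Conq\m A\mid(a,b)\in\alpha\vee\theta\}$ is closed under binary meets, then $(a,b)\notin(\Psi\cap A^2)\vee\theta$ for some meet-irreducible $\Psi\in\Conq\m B$.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), factor $\m B$ by a $\Q$-congruence maximal among those restricting to $\Delta$ on $A$. For (b), take $\Psi$ maximal with $(a,b)\notin(\Psi\cap A^2)\vee\theta$.
\end{proof}

Let $\m R\le\m X\times\m Y$. We write $\alpha_i$ for the preimage in $\m R$ of a congruence $\alpha$ under the $i$th projection, and $\eta_i$ for the kernel of that projection. A subalgebra $\m R\le\m A^2$ is \emph{reflexive} if it contains the diagonal. In this case, for $\beta\in\Conq\m A$, put
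\[
\delta_\beta:=\Cg_{\m R}\{((a,a),(b,b))\mid(a,b)\in\beta\}.
\]
The correspondence theorem gives $\beta_i=\eta_i\vee\delta_\beta$ for $i=1,2$. The next facts belong to the commutator theory of Kearnes and McKenzie~\cite{KM}; we derive them directly from the modular law.

\begin{Lemma}\label{l:mod}
Let $\Q$ be relatively congruence-modular, let $\m X,\m Y,\m A\in\Q$, let $\m R\le\m A^2$ be reflexive, and let $\nu,\beta,\theta\in\Conq\m A$.
\begin{enumerate}[label=(\alph*)]
\item For each $\gamma\in\Conq(\m X\times\m Y)$, there is a $\gamma^X\in\Conq\m X$ such that, for all $u,v\in X$ and $y\in Y$,
\[
((u,y),(v,y))\in\gamma\iff(u,v)\in\gamma^X.
\]
Define $\gamma^Y$ symmetrically. If $\Q$ is relatively congruence-distributive, then $\gamma=\gamma^X\times\gamma^Y$.
\item If $\eta_1\cap\nu_2=\Delta$ in $\m R$, then $\nu\cap\Cg_{\m A}(R)=\Delta$.
\item If $\delta_\beta\cap\eta_1\subseteq\theta_2$ in $\m R$, then $(\delta_\beta\vee(\theta_1\cap\theta_2))\cap\theta_1=\theta_1\cap\theta_2$.
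\end{enumerate}
\end{Lemma}
\begin{proof}
(a) Write $(\gamma\cap\eta_2)\vee\eta_1=\alpha_1$ with $\alpha\in\Conq\m X$. By modularity, $\alpha_1\cap\eta_2=\gamma\cap\eta_2$, so we may take $\gamma^X:=\alpha$. In the distributive case, $\gamma=(\gamma\vee\eta_1)\cap(\gamma\vee\eta_2)$ is a product congruence.

(b) Write $\eta_1\vee\eta_2=\rho_2$ with $\rho\in\Conq\m A$. For $(a,b)\in R$ we have $(a,a)\mathrel{\eta_1}(a,b)$, so $R\subseteq\rho$. By modularity, $\nu_2\cap\rho_2=(\nu_2\cap\eta_1)\vee\eta_2=\eta_2$. Hence $\nu\cap\rho=\Delta$.

(c) We have
\[
\delta_\beta\cap\theta_1=\delta_\beta\cap(\beta\cap\theta)_1=\delta_\beta\cap(\eta_1\vee\delta_{\beta\cap\theta})=(\delta_\beta\cap\eta_1)\vee\delta_{\beta\cap\theta}\subseteq\theta_2,
\]
and the claim follows by one more use of modularity.
\end{proof}

We call $\gamma^X$ the \emph{trace} of $\gamma$ on $\m X$. The trace of a homomorphism is that of its kernel. We also use the following standard fact: if three elements of a modular lattice satisfy $x\wedge(y\vee z)=(x\wedge y)\vee(x\wedge z)$, they generate a distributive sublattice~\cite[Chapter~II]{Bir}.

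For $\m A$ in a relatively congruence-modular quasivariety $\Q$, define $\kappa_{\m A}\in\Conq\m A$ by the equation $\delta_\nabla\cap\eta_1=\Delta\times\kappa_{\m A}$ in $\m A^2$. Call $\m A$ \emph{abelian} if $\kappa_{\m A}=\Delta$. Any homomorphism $\m A\to\m B$ in $\Q$ maps $\kappa_{\m A}$ into $\kappa_{\m B}$. Together with Lemma~\ref{l:mod}(c), this shows for $\theta\in\Conq\m A$ that
\begin{equation}\label{e:ab}
\m A/\theta\text{ is abelian}\iff\kappa_{\m A}\subseteq\theta.
\end{equation}

\begin{Lemma}\label{l:abelian}
Every abelian member of a relatively congruence-modular quasivariety $\Q$ has the \QCEP.
\end{Lemma}
\begin{proof}
Let $\m B$ be abelian, $\m A\le\m B$, and $\theta\in\Conq\m A$, and let $f\colon\m A\to\m E:=\m A/\theta$ be the canonical map. Write $\delta$ for the congruence $\delta_\nabla$ of $\m B^2$, and $\delta'$ for its restriction to $\m A^2$. In $\m A^2$ we have $\delta_\theta\subseteq\delta'$ and $\delta'\cap\eta_1=\Delta$, so
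\[
\delta'\cap\theta_1=\delta'\cap(\eta_1\vee\delta_\theta)=\delta_\theta\subseteq\theta_2.
\]
Consider the reflexive subalgebra
\[
R:=\{((u,f(a)),(v,f(b)))\mid u,v\in B,\ a,b\in A,\ (u,v)\mathrel\delta(a,b)\}
\]
of $(\m B\times\m E)^2$. By the inclusion just proved, $u$, $f(a)$, and $v$ determine $f(b)$. Lemma~\ref{l:mod}(b) therefore shows that $\gamma:=\Cg_{\m B\times\m E}(R)$ meets $\Delta\times\nabla$ trivially. For all $a,b\in A$ we have $(a,f(a))\mathrel\gamma(b,f(b))$, and hence
\[
(a,b)\in\gamma^B\iff(b,f(a))\mathrel\gamma(b,f(b))\iff f(a)=f(b).
\]
So $\gamma^B$ extends $\theta$.
\end{proof}

Call $\theta\in\Conq\m A$ \emph{prime} if $\alpha\cap\beta\subseteq\theta$ implies $\alpha\subseteq\theta$ or $\beta\subseteq\theta$, for all $\alpha,\beta\in\Conq\m A$.

\begin{Lemma}\label{l:prime}
Let $\Q$ be relatively congruence-modular, and suppose that $\m E^2$ has the \QCEP{} for each $\m E\in\Qs$. If $\m A\in\Q$ and $\theta\in\Conq\m A$ is completely meet-irreducible but not prime, then $\m A/\theta$ is abelian.
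\end{Lemma}
\begin{proof}
Put $\m E:=\m A/\theta$.

\medskip\noindent
{\bf Claim.} Let $\m S\le\m E^2$ be reflexive and different from the diagonal. Each $\Gamma\in\Conq\m S$ with $\Gamma\cap\eta_1=\Delta$ extends to a $\Gamma'\in\Conq\m E^2$ with $\Gamma'\cap\eta_1=\Delta$.

\medskip\noindent
{\em Proof of claim.} Let $\Gamma'$ be any extension, and write $\Gamma'\cap\eta_1=\Delta\times\nu$. Then $\eta_1\cap\nu_2=\Delta$ in $\m S$, so $\nu\cap\Cg_{\m E}(S)=\Delta$ by Lemma~\ref{l:mod}(b). As $\m E\in\Qs$, we get $\nu=\Delta$.

\medskip
Choose $\alpha,\beta\not\subseteq\theta$ with $\alpha\cap\beta\subseteq\theta$. After factoring, we may assume that $\alpha\cap\beta=\Delta$. Regard $\alpha$ as a reflexive subalgebra $\m R$ of $\m A^2$. There, $\delta_\beta\cap\eta_1\subseteq\beta_2\cap\eta_1=\Delta$. By Lemma~\ref{l:mod}(c), $\delta_\beta\vee(\theta_1\cap\theta_2)$ induces a $\Q$-congruence $\Gamma$ with $\Gamma\cap\eta_1=\Delta$ on the image $\m S$ of $\m R$ in $\m E^2$. Since $\alpha\not\subseteq\theta$, the claim applies and yields $\Gamma'$. Since $\beta\not\subseteq\theta$, the reflexive subalgebra
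\[
M:=\{(a,b)\in E^2\mid(a,a)\mathrel{\Gamma'}(b,b)\}
\]
is not the diagonal.

Now transpose $\Gamma'$, setting $T:=\{((a,b),(c,d))\in M^2\mid(a,c)\mathrel{\Gamma'}(b,d)\}$. This is a reflexive subalgebra of $\m M^2$ in which $a,b,c$ determine $d$. By Lemma~\ref{l:mod}(b), $\Cg_{\m M}(T)\cap\eta_1=\Delta$ in $\m M$. Moreover, $T$ contains $((a,a),(c,c))$ for all $a,c\in E$. Applying the claim to $\Cg_{\m M}(T)$ gives $\delta_\nabla\cap\eta_1=\Delta$ in $\m E^2$.
\end{proof}

We can now prove the modular counterpart of (F1).

\begin{Theorem}\label{t:cep}
A relatively congruence-modular quasivariety $\Q$ has the $\Q$-congruence extension property if and only if $\m B^2$ has this property for every $\m B\in\Qf$.
\end{Theorem}
\begin{proof}
Suppose that these squares have the \QCEP. Then so does $\Qf$, as the property passes to subalgebras. We first show that
\begin{equation}\label{e:res}
\kappa_{\m B}\cap A^2\subseteq\kappa_{\m A}\qquad\text{whenever }\m A\le\m B\in\Q.
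\end{equation}
Assume to the contrary that $(a,b)\in(\kappa_{\m B}\cap A^2)\setminus\kappa_{\m A}$.

Suppose first that $\m B\in\Qf$. Extend the congruence $\delta_\nabla$ of $\m A^2$ to $\Gamma\in\Conq\m B^2$, and write $\Gamma\cap\eta_1=\Delta\times\nu$. Then $\nu\cap A^2=\kappa_{\m A}$, so some completely meet-irreducible $\theta\supseteq\nu$ omits $(a,b)$. The completely meet-irreducible $\Q$-congruence $\theta_2$ of $\m B^2$ contains $\Gamma\cap\eta_1$. It contains neither $\eta_1$ nor $\Gamma$, since $(a,a)\mathrel{\eta_1}(a,b)$ and $(a,a)\mathrel\Gamma(b,b)$. By Lemma~\ref{l:prime}, $\m B/\theta$ is abelian, which contradicts~\eqref{e:ab}.

Now let $\m B$ be arbitrary, put $\kappa:=\kappa_{\m A}$, and let $\alpha,\beta\in\Conq\m A$. By Lemma~\ref{l:prime} and~\eqref{e:ab}, each completely meet-irreducible $\Q$-congruence above $(\kappa\cap\alpha)\vee(\kappa\cap\beta)$ contains $\kappa$ or $\alpha\vee\beta$. So $\kappa\cap(\alpha\vee\beta)=(\kappa\cap\alpha)\vee(\kappa\cap\beta)$, and modularity gives
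\[
(\alpha\vee\kappa)\cap(\beta\vee\kappa)=(\alpha\cap\beta)\vee\kappa.
\]
Lemma~\ref{l:zorn}(b) now provides a meet-irreducible $\Psi\in\Conq\m B$ with $(a,b)\notin(\Psi\cap A^2)\vee\kappa$. Let $\m A'$ be the image of $\m A$ in $\m B/\Psi$. The image of $(a,b)$ lies in $\kappa_{\m B/\Psi}$, and so in $\kappa_{\m A'}$ by the first case. But $\m A/((\Psi\cap A^2)\vee\kappa)$ is an abelian quotient of $\m A'$ that separates this pair. This contradiction proves~\eqref{e:res}.

To prove the theorem, it suffices to extend each completely meet-irreducible $\theta\in\Conq\m A$ to a given $\m B\ge\m A$ in $\Q$. For this, it is enough to find a $\Psi\in\Conq\m B$ such that $\Psi\cap A^2\subseteq\theta$ and $\m B/\Psi$ has the \QCEP. If $\theta$ is prime, apply Lemma~\ref{l:zorn}(b) to a pair outside $\theta$ that lies in the unique upper cover of $\theta$. Otherwise $\kappa_{\m A}\subseteq\theta$, and $\Psi:=\kappa_{\m B}$ works by~\eqref{e:res} and Lemma~\ref{l:abelian}.
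\end{proof}

\begin{Remark}\label{r:ring}
Squares are needed. Let $\V$ be generated by the unital ring $\m R=\mathbb F_2[\varepsilon]$ with $\varepsilon^2=0$, which satisfies $x^4\approx x^2$ and $(x^2+x)(y^2+y)\approx0$. A non-trivial member of $\Vf$ has no idempotents besides $0$ and $1$, so it has the form $\mathbb F_2\oplus N$ with $N\cdot N=0$. Every subspace of $N$ is an ideal, so $\dim N\le1$. Thus $\Vf$ consists, up to isomorphism, of the trivial ring, $\mathbb F_2$, and $\m R$. This class is closed under subalgebras and has the \CEP. It also has the \TIP, since each of its embeddings has a left inverse. However, the ideal $\{(0,0),(\varepsilon,\varepsilon)\}$ of the subring of $\m R^2$ generated by $(\varepsilon,0)$ and $(0,\varepsilon)$ does not extend to $\m R^2$.
\end{Remark}

\section{The Amalgamation Property}\label{s:ap}

We start with some implications that require no assumptions.

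\begin{Lemma}\label{l:easy}
Let $\Q$ be any quasivariety.
\begin{enumerate}[label=(\alph*)]
\item If $\K\subseteq\Q$ has the \OAP, its doubly injective spans have amalgams in $\Q$.
\item $\Q$ has the \TIP{} if and only if it has the \AP{} and the \QCEP.
\item If $\Q$ has the \TIP, then so does $\Q_2$.
\item If $\Q_2$ has the \TIP, then $\Q_2$ has the \QCEP.
\end{enumerate}
\end{Lemma}
\begin{proof}
For (a), apply the \OAP{} in both directions and take the product. Part (b) follows from (a) and~\cite[Corollary~2.11, Proposition~4.1]{FM}. For (c), consider an injective span with $\m C\le\m C_1\times\m C_2$ and $\m C_i\in\Qf$. Extend each component $\m A\to\m C_i$ to a homomorphism $\m B\to\m D_i\ge\m C_i$. By Lemma~\ref{l:zorn}(a), we may take $\m D_i\in\Qf$, and $\m D_1\times\m D_2$ then completes the span. For (d), let $\m A\le\m B\in\Q_2$ and let $\theta\in\Conq\m A$ be completely meet-irreducible. Completing the span with $\m C=\m A/\theta$ gives the extension $\ker\psi_B$ of $\theta$. All other $\Q$-congruences extend by taking intersections.
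\end{proof}

As in the results of~\cite{BM,Kea89}, we next use amalgamation to turn a failure of congruence extension into large subdirectly irreducible algebras. To show that they have subalgebras of large width, we use the following case of the Erd\H os--Rado theorem~\cite{ER}: for an infinite cardinal $\mu$, every coloring of the two-element subsets of $(2^\mu)^+$ with $\mu$ colors has a monochromatic triangle.

\begin{Theorem}\label{t:width}
Let $\Q$ be a relatively congruence-modular quasivariety of bounded width. If $\Q$ has the amalgamation property, then it has the $\Q$-congruence extension property.
\end{Theorem}
\begin{proof}
Suppose that $\Q$ has the \AP, and that $\m A\le\m C\in\Q$, $\theta\in\Conq\m A$, and $(a_0,b_0)\in(\Cg_{\m C}(\theta)\cap A^2)\setminus\theta$. Given an infinite cardinal $\lambda$, we construct an independent sequence of length $\lambda$ on a subalgebra of a member of $\Qs$.

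Put $\m E:=\m A/\theta$, $x:=[a_0]_\theta$, and $y:=[b_0]_\theta$. Let $\m D\ge\m A\times\m E$ be an amalgam of $\m C$ and $\m A\times\m E$, where $\m A$ embeds into the latter by $a\mapsto(a,[a]_\theta)$. A $\Q$-congruence of $\m D$ containing $\nabla_A\times\Delta_E$ contains the image of $\theta$, and so relates $(a_0,x)$ to $(b_0,y)$. Therefore
\begin{equation}\label{e:D}
((a_0,x),(a_0,y))\in\Cg_{\m D}(\nabla_A\times\Delta_E).
\end{equation}

Let $\mu:=2^{|A|^\lambda}$, $\nu:=(2^\mu)^+$, $I:=\lambda\times\nu$, and $\m B:=\m A^I\times\m E$. For non-empty $S\subseteq I$, the elements of $\m B$ that are constant on $S$ form a subalgebra
\[
\m B_S\cong(\m A\times\m E)\times\m A^{I\setminus S}\le\m D\times\m A^{I\setminus S}.
\]
Amalgamating repeatedly and taking unions at limit stages, we obtain $\m G\ge\m B$ in $\Q$ into which each $\m D\times\m A^{I\setminus S}$ embeds over $\m B_S$. Let $o\in A^I$ have constant value $a_0$. Choose a completely meet-irreducible $\Gamma\in\Conq\m G$ omitting $((o,x),(o,y))$, and put $\gamma:=\Gamma\cap B^2$. Then $\m B/\gamma$ embeds into $\m G/\Gamma\in\Qs$.

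Let $(S_j)_{j\in J}$ be disjoint non-empty subsets of $I$. The elements of $\m B$ that are constant on each $S_j$ form a subalgebra $\m A^J\times\m Z$, where $\m Z$ collects the remaining coordinates, including $\m E$. Denote the trace of $\gamma$ on $\m A^J$ by $\gamma[(S_j)_{j\in J}]$. By Lemma~\ref{l:mod}(a), membership in this trace may be tested with any common values in the remaining coordinates. For a single set $S$,
\begin{equation}\label{e:S}
\gamma[S]\ne\nabla_A.
\end{equation}
Indeed, otherwise the trace on $\m D$ of the restriction of $\Gamma$ to $\m D\times\m A^{I\setminus S}$ would contain $\nabla_A\times\Delta_E$. By~\eqref{e:D}, $\Gamma$ would then contain $((o,x),(o,y))$.

\medskip\noindent
{\bf Claim.} There are non-empty sets $S_\xi\subseteq\{\xi\}\times\nu$ $(\xi<\lambda)$ such that each congruence $\rho:=\gamma[(S_\zeta)_{\zeta\le\xi}]$ of $\m A^\xi\times\m A$ satisfies
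\[
(u,a)\mathrel\rho(v,b)\ \Longrightarrow\ (u,a)\mathrel\rho(v,a)\mathrel\rho(v,b).
\]

\noindent
{\em Proof of claim.} Suppose that $S_\zeta$ has been chosen for $\zeta<\xi$. For $i<j<\nu$, color $\{i,j\}$ with the congruence $\rho$ obtained by taking $S_\xi=\{\xi\}\times[i,j)$. There are at most $\mu$ colors, so some $i<j<k$ form a monochromatic triangle. Thus $U:=\{\xi\}\times[i,j)$, $V:=\{\xi\}\times[j,k)$, and $U\cup V$ all give the same $\rho$.

Write $\langle u,a,a'\rangle$ for the element of $B$ with values $u$ on the earlier sets, $a$ on $U$, $a'$ on $V$, and fixed values elsewhere. Let $(u,a)\mathrel\rho(v,b)$. Using first $U$ and then $U\cup V$, we get
\[
\langle v,b,a\rangle\mathrel\gamma\langle u,a,a\rangle\mathrel\gamma\langle v,b,b\rangle.
\]
Using $V$, we conclude that $(v,a)\mathrel\rho(v,b)$, and transitivity gives $(u,a)\mathrel\rho(v,a)$. So we may take $S_\xi:=U$.

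\medskip
Let $\m B'\cong\m A^\lambda\times\m Z$ consist of the elements of $\m B$ that are constant on every $S_\xi$, and let $\gamma'$ be the restriction of $\gamma$ to $\m B'$. Let $\sigma_\xi$ relate the elements of $\m B'$ that differ only at coordinates $\zeta<\xi$ of $\m A^\lambda$, and let $\tau_\xi$ relate those that differ only at coordinate $\xi$. These are $\Q$-congruences with $\sigma_\xi\cap\tau_\xi=\Delta$ and $\sigma_\xi\vee\tau_\xi=\sigma_{\xi+1}$. The claim gives $\gamma'\cap(\sigma_\xi\vee\tau_\xi)=(\gamma'\cap\sigma_\xi)\vee(\gamma'\cap\tau_\xi)$. Hence, by modularity,
\[
(\gamma'\vee\sigma_\xi)\cap(\gamma'\vee\tau_\xi)=\gamma'.
\]
Also $\tau_\xi\not\subseteq\gamma'$ by~\eqref{e:S}, and $\tau_\zeta\subseteq\sigma_\xi$ for $\zeta<\xi$. So the congruences $(\gamma'\vee\tau_\xi)/\gamma'$ form an independent sequence of length $\lambda$ on $\m B'/\gamma'$, which embeds into $\m G/\Gamma$.
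\end{proof}

This leads to the transfer theorem of this section.

\begin{Theorem}\label{t:ap}
Let $\Q$ be a relatively congruence-modular quasivariety for which $\Qf$ is closed under subalgebras. Then the following conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Q$ has the \AP.
\item $\Q$ has the \TIP.
\item $\Q_2$ has the \TIP.
\item $\Qf$ has the \OAP, and $\m B^2$ has the \QCEP{} for every $\m B\in\Qf$.
\end{enumerate}
If $\Q$ is relatively congruence-distributive, they are also equivalent to:
\begin{enumerate}[label=(\arabic*),start=5]
\item $\Qf$ has the \TIP.
\item $\Q_2$ has the \OAP.
\end{enumerate}
\end{Theorem}
\begin{proof}
The implications (1)\,$\Rightarrow$\,(2)\,$\Rightarrow$\,(3) follow from Theorem~\ref{t:width} and Lemma~\ref{l:easy}. Lemmas~\ref{l:easy} and~\ref{l:zorn}(a) give (3)\,$\Rightarrow$\,(4), and Theorem~\ref{t:cep} and (F2) give (4)\,$\Rightarrow$\,(1). In the distributive case, (2)\,$\Leftrightarrow$\,(5) is (F3), and (3)\,$\Rightarrow$\,(6) is trivial.

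(6)\,$\Rightarrow$\,(1). By Lemmas~\ref{l:easy}(a) and~\ref{l:zorn}(a), $\Qf$ has the \OAP. In view of (F1) and (F2), it remains to show that $\Qf$ has the \QCEP. Let $\m A\le\m B\in\Qf$, let $\m E:=\m A/\theta\in\Qs$, and let $(x,y)$ generate the least non-trivial $\Q$-congruence of $\m E$. Embed $\m A$ into $\m A\times\m E$ by $a\mapsto(a,[a]_\theta)$, and take an amalgam $\m D$ of $\m B$ and $\m A\times\m E$. Fix $a\in A$ and choose a completely meet-irreducible $\Phi\in\Conq\m D$ omitting $((a,x),(a,y))$. Its restriction to $\m A\times\m E$ has the form $\alpha\times\Delta=(\alpha\times\nabla)\cap(\nabla\times\Delta)$, and is meet-irreducible by closure under subalgebras. So $\alpha=\nabla$, and $\Phi\cap B^2$ extends $\theta$. Taking intersections, $\m B$ has the \QCEP.
\end{proof}

In a variety of semilinear residuated lattices, the finitely subdirectly irreducible members are the totally ordered ones. The criteria for these varieties in~\cite{MMT,FS} assume the \CEP, and this assumption now turns out to be necessary for the \AP.

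\begin{Corollary}
A variety of semilinear residuated lattices has the \AP{} if and only if its class of totally ordered members has the \CEP{} and the \OAP.
\end{Corollary}

\begin{Remark}\label{r:ap}
(a) Remark~\ref{r:ring} shows that (5) does not imply (1) in the modular case.

(b) The \TIP{} cannot be weakened to the \OAP{} in (5). Let $\m B$ be the Heyting chain $0<t<m<1$ with a constant for $m$ and an operation $g(u,v,w)$ whose value is $0$ if $u\ne v$ and $w=t$, and $1$ otherwise. Then $\m B$ is simple. Its only proper subalgebra $\m A$, on $\{0,m,1\}$, is subdirectly irreducible but not simple. Let $\V$ be generated by $\m B$. By J\'onsson's Lemma, $\Vf$ consists, up to isomorphism, of $\m B$ and the quotients of $\m A$. The only non-identity embedding among these is $\m A\le\m B$, so $\Vf$ is closed under subalgebras and has the \AP. But $\V$ lacks the \CEP, and hence the \AP.

(c) Modularity cannot be omitted from Theorems~\ref{t:width} and~\ref{t:ap}. Let $\Q$ consist of the $\mathbb Z_4$-modules with a constant $c$ that satisfy $2c\approx0\Rightarrow c\approx0$ and $2c\approx0\Rightarrow2x\approx0$. Each member either has $c$ of order four, or is an $\mathbb F_2$-space with $c=0$. Embeddings preserve these two types, so pushouts of modules give the \AP. A member of the first type has the form $\langle c\rangle\oplus N$, and any $n\in N$ of order two gives disjoint non-trivial $\Q$-congruences with kernels $\langle n\rangle$ and $\langle n+2c\rangle$. So the non-trivial members of $\Qf$ are, up to isomorphism, $(\mathbb Z_4,1)$ and $(\mathbb Z_2,0)$, and $\Qf$ is closed under subalgebras. However, for $c=(1,0)$, the kernel of the second projection of $\mathbb Z_4\times2\mathbb Z_4$ does not extend to a $\Q$-congruence of $\mathbb Z_4\times\mathbb Z_4$.
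\end{Remark}

\section{Transferable Injections}\label{s:tip}

We now give up closure under subalgebras. Up to and including Proposition~\ref{p:tip}, we assume:
\begin{quote}
$\Q$ is relatively congruence-distributive and has the \QCEP, and every doubly injective span in $\Q_2$ has an amalgam in $\Q$.
\end{quote}
All algebras considered belong to $\Q$. For $\m A\le\m B$, say that a homomorphism $f\colon\m A\to\m E$ \emph{extends over} $\m B$ if it is the restriction of a homomorphism from $\m B$ to some $\m D\ge\m E$. If $\m E\in\Qs$, Lemma~\ref{l:zorn}(a) lets us take $\m D\in\Qs$.

\begin{Lemma}\label{l:ext}
Let $\m E\in\Qf$.
\begin{enumerate}[label=(\alph*)]
\item If $\m A\le\m X\times\m Y$ is subdirect, then every $f\colon\m A\to\m E$ extends over $\m X\times\m Y$.
\item If $\m P\le\m Y\in\Qf$, then every $f\colon\m X\times\m P\to\m E$ with trace $\Delta$ on $\m P$ extends over $\m X\times\m Y$.
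\item If $\m A\le\m E$, $\m A\le\m C$, and some product $\m Z\times\m C$ embeds into a member of $\Qf$, then the inclusion $\m A\to\m E$ extends over $\m C$.
\end{enumerate}
\end{Lemma}
\begin{proof}
All three parts use the following observation. Let $\m R\le\m B\in\Q_2$ and $\m E'\in\Qf$, and let $(g,g')\colon\m R\to\m E\times\m E'$ be an embedding. Then $g$ extends over $\m B$. To see this, amalgamate $\m B$ and $\m E\times\m E'$ over $\m R$, and factor the amalgam by a $\Q$-congruence extending $\Delta\times\nabla$.

(a) Let $\alpha,\beta$ be the projection kernels on $\m A$, and let $\theta:=\ker f$. By distributivity, $\theta=(\alpha\vee\theta)\cap(\beta\vee\theta)$. Passing to the quotients by these three congruences, we may assume that $f$ is an inclusion. Let $\m R\le\m A^2$ consist of the pairs $(u,v)$ for which there are $a,a'\in A$ with
\[
u\mathrel\alpha a\mathrel\beta v\qquad\text{and}\qquad u\mathrel\beta a'\mathrel\alpha v.
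\]
Since $\alpha\cap\beta=\Delta$, the rule $(u,v)\mapsto(a,a')$ defines an embedding $\m R\to\m E^2$. So $(u,v)\mapsto a$ extends to a homomorphism $h\colon\m A^2\to\m D\ge\m E$. If $u\mathrel\alpha v$, then $(u,v)\in R$ and $h(u,v)=v=h(v,v)$. If $u\mathrel\beta v$, then $(u,v)\in R$ and $h(u,v)=u=h(u,u)$. The traces of $h$ thus contain $\alpha$ and $\beta$, respectively, and $h$ induces the required map on $\m A/\alpha\times\m A/\beta\cong\m X\times\m Y$.

(b) Factoring $\m X$ by the trace of $f$, we may assume that $f$ is an inclusion. Apply the observation to $(\m X\times\m P)\times\m P\le(\m X\times\m P)\times\m Y$ and the embedding $(x,p,q)\mapsto((x,q),p)$ into $\m E\times\m Y$. We obtain a homomorphism $h$ on $\m X\times\m P\times\m Y$ with $h(x,p,q)=(x,q)$ for $q\in P$. Its trace on the middle factor is $\nabla$, so it induces the required map on $\m X\times\m Y$.

(c) Apply the observation to $\m Z\times\m A\le\m Z\times\m C$, with $g(z,a):=a$ and $g'$ the restriction of the given embedding. The extension has trace $\nabla$ on $\m Z$, and so factors through $\m C$.
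\end{proof}

Our aim is to reach the situation in (c) by attaching finitely subdirectly irreducible quotients of $\m A$ as direct factors, one at a time. Finitely many uses of (a) need not produce such a factor, so a limit is required. The next lemma keeps the factor from collapsing in that limit. The equations in its proof are the quasivariety analog of J\'onsson terms (cf.~\cite{Nur}). A set $\Sigma(w)$ of equations \emph{separates} two elements if exactly one of them satisfies all of its members.

\begin{Lemma}\label{l:witness}
Let $u,v$ be distinct elements of $\m F\in\Qs$. There is a finite set $\Sigma(w)$ of equations with parameters in $F$ that separates $u,v$ and has the following property. If $\Sigma$ separates two elements of some $\m G\ge\m F$, then it separates their images under some homomorphism from $\m G$ onto a member of $\Qs$ that is injective on $F$.
\end{Lemma}
\begin{proof}
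In the free algebra of $\Q$ on $x,y,z$, distributivity gives
\[
(x,z)\in(\Cg(x,z)\cap\Cg(x,y))\vee(\Cg(x,z)\cap\Cg(y,z)).
\]
So there are finite sets $\Sigma_0(x,y,z)$ and $\Sigma_1(x,y,z)$ of equations such that $\Q$ satisfies $\Sigma_0(x,y,x)$, $\Sigma_0(x,x,z)$, $\Sigma_1(x,z,z)$, and $\Sigma_0\cup\Sigma_1\Rightarrow x\approx z$. In particular, if $s\ne t$, then $\Sigma_0(s,w,t)$ holds at $w=s$ and fails at $w=t$.

Let $\mu$ be the least non-trivial $\Q$-congruence of $\m F$, and let $R$ be the \emph{ordinary} congruence generated by $(u,v)$. Since $\mu\subseteq\Cg_{\m F}(R)$, Lemma~\ref{l:mod}(b) yields a pair $(s,t)\in\mu\cap R$ with $s\ne t$. By Mal'cev's description of principal congruences, $s$ and $t$ are joined by a chain of pairs $\{g(u),g(v)\}$, where each $g$ is a unary polynomial of $\m F$. For one of these polynomials, $\Sigma(w):=\Sigma_0(s,g(w),t)$ separates $u,v$.

Suppose that $\Sigma$ holds at $u'\in G$ and fails at $v'\in G$. Choose a completely meet-irreducible $\Phi\in\Conq\m G$ modulo which it still fails at $v'$. Since $\Q$ satisfies $\Sigma_0(x,y,x)$, we have $(s,t)\notin\Phi$. Hence $\Phi\cap F^2=\Delta$, and $\m G\to\m G/\Phi$ is as required.
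\end{proof}

\begin{Lemma}\label{l:detach}
Let $h\colon\m Y\times\m A\to\m F$ be a homomorphism with $\m F\in\Qs$, and suppose that $h(y_0,a)\ne h(y_0,b)$. Then there are a meet-irreducible $\theta\in\Conq\m A$ omitting $(a,b)$, an $\m F'\ge\m F$ in $\Qs$, and a homomorphism $h'\colon\m Y\times\m A\times\m A/\theta\to\m F'$ with trace $\Delta$ on $\m A/\theta$ such that
\[
h'(y,c,[c]_\theta)=h(y,c)\qquad(y\in Y,\ c\in A).
\]
\end{Lemma}
\begin{proof}
Take $\Sigma$ from Lemma~\ref{l:witness} for $h(y_0,a)$ and $h(y_0,b)$. Call $\theta\in\Conq\m A$ \emph{admissible} if there are algebras $\m Z$ and $\m G\ge\m F$, an element $z_0\in Z$, and homomorphisms $e\colon\m Y\times\m A\to\m Z$ and $k\colon\m Z\times\m A\to\m G$ such that
\begin{enumerate}[label=(\roman*)]
\item $k(e(y,c),c)=h(y,c)$ for all $y\in Y$ and $c\in A$;
\item the trace of $k$ on $\m A$ contains $\theta$;
\item $\Sigma$ separates $k(z_0,a)$ and $k(z_0,b)$.
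\end{enumerate}
Taking $k=h$ shows that $\Delta$ is admissible. Given a non-empty chain of admissible congruences, choose an ultrafilter on the chain containing all its final segments. Form the ultraproducts of the algebras $\m Z$ and of the algebras $\m G$, with the induced element and maps, and with $\m F$ embedded diagonally. Since $\Sigma$ is finite, these data show that the union of the chain is admissible.

Hence there is a maximal admissible $\theta$, and it omits $(a,b)$ by (ii) and (iii). By Lemma~\ref{l:witness}, we may choose its data with $\m G\in\Qs$. The trace of $k$ on $\m A$ is itself admissible, so it equals $\theta$. Put $\m F':=\m G$ and $h'(y,c,[d]_\theta):=k(e(y,c),d)$.

It remains to show that $\theta$ is meet-irreducible. Let $\theta=\alpha\cap\beta$ with $\alpha,\beta\in\Conq\m A$. Then $\m Z\times\m A/\theta$ is a subdirect product of $\m Z\times\m A/\alpha$ and $\m A/\beta$. By Lemma~\ref{l:ext}(a), there is a homomorphism
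\[
k'\colon\m Z\times\m A/\alpha\times\m A/\beta\to\m G'\ge\m G\quad\text{with}\quad k'(z,[c]_\alpha,[c]_\beta)=k(z,c).
\]
By (iii), $\Sigma$ separates $k'(z_0,[b]_\alpha,[a]_\beta)$ either from $k(z_0,a)$ or from $k(z_0,b)$. In the first case, $\alpha$ is admissible: use the algebra $\m Z\times\m A/\beta$, its element $(z_0,[a]_\beta)$, and the maps
\[
(y,c)\mapsto(e(y,c),[c]_\beta),\qquad((z,q),c)\mapsto k'(z,[c]_\alpha,q).
\]
In the second case, $\beta$ is admissible in the same way, using $\m Z\times\m A/\alpha$ and $(z_0,[b]_\alpha)$. By maximality, $\theta=\alpha$ or $\theta=\beta$.
\end{proof}

\begin{Proposition}\label{p:tip}
Under the standing assumptions, if every finitely generated member of $\Q$ is countable, then $\Q$ has the \TIP.
\end{Proposition}
\begin{proof}
Let $\m A\le\m C$ and $f\colon\m A\to\m E$. We must show that $f$ extends over $\m C$. This amounts to the joint consistency of the axioms of $\Q$, the diagram of $\m E$, the positive diagram of $\m C$, and the equations $a\approx f(a)$ for $a\in A$. By compactness, we may assume that $\m A$ is finitely generated. By subdirect decomposition, we may assume that $\m E\in\Qs$. Factoring $\m C$ by an extension of $\ker f$, we may also assume that $f$ is an inclusion.

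Enumerate $A^2$ as $(a_n,b_n)_{n\ge1}$, allowing repetitions. We construct a chain $\m E=\m F_0\le\m F_1\le\cdots$ in $\Qs$ and homomorphisms
\[
g_n\colon\m C\to\m C_n,\qquad h_n\colon\m A\times\m C_1\times\dots\times\m C_n\to\m F_n,
\]
starting from $h_0:=f$. Writing $g_{\le n}:=(g_1,\dots,g_n)$, we require:
\begin{enumerate}[label=(\roman*)]
\item $h_n(z,\bar c,g_n(z))=h_{n-1}(z,\bar c)$ for all $z\in A$ and $\bar c\in C_1\times\dots\times C_{n-1}$;
\item if $a_n\ne b_n$, then $h_n(a_n,g_{\le n}(a_n))\ne h_n(a_n,g_{\le n}(b_n))$.
\end{enumerate}
Note that (i) implies $h_n(z,g_{\le n}(z))=z$ for $z\in A$.

If $(a_n,b_n)$ lies in the trace of $h_{n-1}$ on $\m A$, let $\m C_n$ be trivial, put $\m F_n:=\m F_{n-1}$, and define $h_n$ by (i). The two elements in (ii) are then $a_n$ and $b_n$. Otherwise, apply Lemma~\ref{l:detach} to $h_{n-1}$ and $(a_n,b_n)$ to obtain $\theta$ and $h'$. The \QCEP{} and Lemma~\ref{l:zorn}(a) give a homomorphism $g_n\colon\m C\to\m C_n\in\Qf$ whose kernel restricts to $\theta$ on $A$. Identify $\m A/\theta$ with $g_n[\m A]$, and use Lemma~\ref{l:ext}(b) to extend $h'$ to $h_n$, with $\m F_n\in\Qs$. Then (i) holds. So does (ii), since $\ker h_n$ is the product of its traces and its trace on $\m C_n$ omits $(g_n(a_n),g_n(b_n))$.

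The union $\m F:=\bigcup_n\m F_n$ belongs to $\Qf$, because any two non-trivial $\Q$-congruences of $\m F$ restrict non-trivially to some $\m F_n$. Put $\m P:=\prod_n\m C_n$ and $g:=(g_n)_n\colon\m C\to\m P$. Sending $(z,c)$ to the class of the sequence $(h_n(z,c_1,\dots,c_n))_n$ defines a homomorphism from $\m A\times\m P$ to a non-principal ultrapower of $\m F$. By Lemma~\ref{l:zorn}(a), this ultrapower maps onto some $\m F'\in\Qf$ by a homomorphism injective on $F$. Let $h\colon\m A\times\m P\to\m F'$ be the composite, and write $\ker h=\zeta\times\gamma$.

Suppose that $a_n\ne b_n$ and $(g(a_n),g(b_n))\in\gamma$. Let $c\in P$ agree with $g(b_n)$ in the first $n$ coordinates and with $g(a_n)$ in the rest. Since $\gamma$ is a product congruence for this division of the coordinates, $(g(a_n),c)\in\gamma$. Hence $h(a_n,g(a_n))=h(a_n,c)$. But by (i), these are the images of the two distinct elements of $F$ in (ii), a contradiction.

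So $g$ induces an embedding $\m A\to\m P/\gamma$, while $\m A/\zeta\times\m P/\gamma$ embeds into $\m F'$. By Lemma~\ref{l:ext}(c), $f$ extends over $\m P/\gamma$. Composing with the map $\m C\to\m P/\gamma$ extends $f$ over $\m C$.
\end{proof}

We now drop the standing assumptions and state the main result of this section.

\begin{Theorem}\label{t:tip}
For a relatively congruence-distributive quasivariety $\Q$ of countable signature, the following conditions are equivalent:
\begin{enumerate}[label=(\arabic*)]
\item $\Q$ has the \TIP.
\item $\Q_2$ has the \TIP.
\item $\Qf$ has the \QCEP, and $\Q_2$ has the \OAP.
\item $\Qf$ has the \QCEP, and every doubly injective span in $\Q_2$ has an amalgam in $\Q$.
\end{enumerate}
If $\Q$ has the \QCEP{} or has bounded width, they are also equivalent to the \AP{} for $\Q$.
\end{Theorem}
\begin{proof}
Lemma~\ref{l:easy} gives (1)\,$\Rightarrow$\,(2)\,$\Rightarrow$\,(3)\,$\Rightarrow$\,(4). The implication (4)\,$\Rightarrow$\,(1) follows from (F1) and Proposition~\ref{p:tip}. The last assertion follows from Lemma~\ref{l:easy}(b) and Theorem~\ref{t:width}.
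\end{proof}

Theorems~\ref{t:ap} and~\ref{t:tip} together show that one hypothesis of (F2) is enough.

\begin{Corollary}\label{c:main}
Let $\Q$ be a relatively congruence-distributive quasivariety of countable signature. Suppose that $\Q$ has the \QCEP{} or that $\Qf$ is closed under subalgebras. Then $\Q$ has the amalgamation property if and only if $\Q_2$ has the one-sided amalgamation property.
\end{Corollary}

\begin{Remark}
The countable signature serves only to make finitely generated algebras countable, so both results also hold for locally finite quasivarieties of any signature. We have not determined whether countability can be omitted from Theorem~\ref{t:tip}, or whether the equivalence of its conditions (1) and (2) holds for all relatively congruence-modular quasivarieties.
\end{Remark}

\begin{Remark}\label{r:two}
One factor does not suffice in Theorem~\ref{t:tip}, even if subalgebras are included. Let $\m B$ be the lattice $0<1<2<t$ with constants $0,1,2$ and a ternary operation $g$ defined as follows. Let $r$ fix $0,1,2$ and send $t$ to $2$. Put $g(u,v,w):=t$ if $w=t$ and $r(u)\ne r(v)$, and $g(u,v,w):=2$ otherwise. Then $r$ is a retraction onto the only proper subalgebra $\m A$ of $\m B$, and $\ker r$ is the least non-trivial congruence of $\m B$.

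Let $\V$ be generated by $\m B$. By J\'onsson's Lemma, the non-trivial members of $\Vf$ are, up to isomorphism, $\m B$ and the two-element quotients $\m C_1,\m C_2$ of $\m A$. Every embedding between subalgebras of members of $\Vf$ has a left inverse. So both $\Vf$ and its closure under subalgebras have the \TIP, and $\V$ has the \CEP{} by (F1). If $\V$ had the \AP, then Lemma~\ref{l:zorn}(a), applied to an amalgam of $\m B$ and $\m C_1\times\m C_2$ over $\m A$, would give a homomorphism $\m C_1\times\m C_2\to\m B$. This is impossible, since the constant $1$ has a complement in the interval $[0,2]$ of $\m C_1\times\m C_2$ but not in that of $\m B$.
\end{Remark}

\section{A Case Study: Expansions of Bounded Lattices}\label{s:case}

We finish with a variety $\V$ showing that the two hypotheses in Corollary~\ref{c:main} cannot both be omitted. Its members are bounded lattices with constants $0=c_0\le c_1\le c_2\le\cdots$, a unary operation $p$, and further operations introduced below. For $i\in\N$, define pairs of terms $d_i(w)$ and $e_i$ by
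\[
\begin{aligned}
d_0(w)&:=(p(w)\wedge c_1,\ p(w)\vee c_1), & e_0&:=(0,1),\\
d_i(w)&:=(c_{i-1},0), & e_i&:=(c_i,0)\qquad(i\ge1).
\end{aligned}
\]
We define sets of equations $\Pi_m$ recursively. The set $\Pi_0$ consists of the distributive law and $x\approx p(x)$. For each equation $s(\bar x)\approx t(\bar x)$ in $\Pi_m$ and each $i\in\N$, introduce a new operation symbol $f$ with the axioms
\begin{equation}\label{e:ax}
f(\bar x,w,e_i)\approx s(\bar x),\qquad f(\bar x,w,d_i(w))\approx t(\bar x),
\end{equation}
and put the equation $s(\bar x)\approx f(\bar x,w,u,v)$ into $\Pi_{m+1}$. Let $\V$ be axiomatized by the bounded lattice axioms, the inequalities between the constants, and all the axioms~\eqref{e:ax}. It is congruence-distributive and has a countable signature.

Call a member of $\V$ \emph{plain} if it satisfies $\bigcup_m\Pi_m$, and \emph{generic} if $d_i(w)\ne e_i$ for all $i$ and all elements $w$. By~\eqref{e:ax}, each member is plain or generic, possibly both. Every bounded distributive lattice with constants as above has a unique plain expansion, whose operations are lattice terms. In particular, a plain member of $\Vf$ has at most two elements.

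\begin{Lemma}\label{l:fill}
Let $\m B,\m C\in\V$ be generic algebras whose lattice reducts are bounded sublattices of a bounded lattice $\m D$, and suppose that $B\cap C$ is a common subalgebra. Then $\m D$ expands to a member of $\V$ that has $\m B$ and $\m C$ as subalgebras and satisfies $p(w)=0$ for $w\notin B\cup C$.
\end{Lemma}
\begin{proof}
Define $p$ as indicated. For $w\notin B\cup C$ we have $d_0(w)=(0,c_1)\ne e_0$, because $c_1<c_2$. So $d_i(w)\ne e_i$ throughout $D$, for every $i$. Now define the remaining operations by recursion on $m$. Let $f$ be associated with $s\approx t$ and $i$. On tuples contained in $B$ or contained in $C$, use the given values. On any other tuple, let $f(\bar x,w,u,v)$ be $t(\bar x)$ if $(u,v)=d_i(w)$, and $s(\bar x)$ otherwise. If $\bar x,w$ all lie in $B$ or all lie in $C$, then~\eqref{e:ax} is inherited from that algebra. In the remaining cases it holds by definition.
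\end{proof}

\begin{Theorem}\label{t:counter}
Every doubly injective span of subalgebras of finite products of members of $\Vf$ has an amalgam in $\V$, but $\V$ does not have the amalgamation property.
\end{Theorem}
\begin{proof}
Consider such a span, with $\m A\le\m B$ and $\m A\le\m C$. If $c_{i-1}=c_i$ in $\m A$ for some $i$, then $\m B$ and $\m C$ are plain. Bounded distributive lattices have the \AP, and the plain expansion of a distributive lattice amalgam is an amalgam in $\V$.

Otherwise the constants $c_i$ are pairwise distinct, so $\m B$ is infinite. One of the finitely many factors in a product containing $\m B$ is then infinite, hence not plain, hence generic. As $\m B$ maps homomorphically into this factor, $\m B$ is generic. The same holds for $\m C$. The lattice reducts have a bounded lattice amalgam in which $B\cap C=A$, namely the MacNeille completion of their union as ordered sets over $A$~\cite{Jon}. Lemma~\ref{l:fill} expands it to an amalgam in $\V$.

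For the failure of the \AP, let $\m A$ be the plain algebra on the chain $c_0<c_1<\dots<1$. It is also generic, since $c_1$ has no complement. Embed this bounded chain into a Boolean lattice $\m D$, and let $w$ be the complement of $c_1$. Let $\m D_1$ be the plain expansion of $\m D$, and let $\m D_2$ be the expansion given by Lemma~\ref{l:fill} with $\m B=\m C=\m A$. An amalgam of $\m D_1$ and $\m D_2$ over $\m A$ would not be generic, since $d_0(w)=e_0$ in $\m D_1$. It would not be plain either, since $p(w)=0\ne w$ in $\m D_2$. So no amalgam exists.
\end{proof}

\end{document}
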